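\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{sectheorem}{Theorem}[section]
\newtheorem{seclemma}[sectheorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\im}{\operatorname{Im}}

\title{A Short Construction of Extractors for Polynomial Sources over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Goodman and Gurumukhani (ITCS 2024) constructed explicit extractors for low-degree polynomial sources over $\F_2^n$ with min-entropy $n-\tilde\Omega(\sqrt{\log n})$. We give a short, self-contained proof of their theorem. By inclusion--exclusion, it suffices to color the points of $\F_2^s$, for a small $s$, so that no color is over-represented in the image of any low-degree map on few variables. A greedy rule finds such a coloring.

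The simpler argument also gives a better bound. It tolerates the square of the original entropy deficiency, and so works for min-entropy $n-\tilde\Omega(\log n)$ at every constant degree.
\end{abstract}

\section{Introduction}

Randomized algorithms and cryptographic protocols call for uniform bits, while the randomness available to them is usually biased and correlated. An extractor is a deterministic function that removes these defects.

\begin{definition}[Extractor]
Let $\mathcal X$ be a class of distributions on $\F_2^n$. We call $\Ext:\F_2^n\to\F_2^r$ an \emph{$\eps$-extractor} for $\mathcal X$ if, for each $\X\in\mathcal X$, the output $\Ext(\X)$ is within statistical distance $\eps$ of the uniform distribution $\U_r$ on $\F_2^r$.
\end{definition}

A source $\X$ has \emph{min-entropy} at least $k$ if it takes no value with probability above $2^{-k}$. When $\X$ has $n$ bits, we refer to $n-k$ as the \emph{deficiency}. No function extracts from all sources of deficiency $1$, so some structure must be assumed. Following Trevisan and Vadhan \cite{TV00}, one may assume that the source is produced by a simple sampler.

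\paragraph{Polynomial sources}
The samplers considered here are polynomial maps. A \emph{degree $d$ map} $P:\F_2^m\to\F_2^n$ is one whose coordinates are polynomials of degree at most $d$.

\begin{definition}[Polynomial sources]
A \emph{degree $d$ polynomial source} on $\F_2^n$ is a distribution $P(\U_m)$, where $m$ is arbitrary and $P:\F_2^m\to\F_2^n$ is a degree $d$ map.
\end{definition}

Since $m$ is unbounded, this class is infinite, and even the existence of an extractor needs an argument.

\paragraph{Related work}
Dvir, Gabizon and Wigderson \cite{DGW09} introduced polynomial sources over large fields, and Ben-Sasson and Gabizon \cite{BG13} treated fields of constant size greater than $2$. Over $\F_2$, the first explicit extractor for $d\ge2$ is due to Chattopadhyay, Goodman and Gurumukhani \cite{CGG24}. For $d=O(\log\log n/\log\log\log n)$ and a large universal constant $C$, their main theorem gives a $\poly(n)$-time extractor for min-entropy
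\begin{equation}\label{eq:cgg}
k\ \ge\ n-\frac{\sqrt{\log n}}{(C\log\log n/d)^{d/2}},
\end{equation}
with $\Omega(\log\log n)$ output bits and error $2^{-\Omega(\log\log n)}$.

Their proof first shows that every polynomial source is close to a convex combination of polynomial sources with few inputs. This \emph{input reduction lemma} combines the leftover hash lemma, the min-entropy chain rule, an entropy smoothing procedure and Markov's inequality. They then show, using a result of \cite{TV00}, that a $t$-wise independent family contains an extractor for the reduced sources, and they search that family.

Later work builds on this proof. The input reduction lemma is used in \cite{GGHNY24,AGMR25} to show that random low-degree polynomials extract from polynomial sources. Byramji, Kane, Morris and Ostuni \cite{BKMO26} adapt the whole construction to prove sampling lower bounds. For $d=2$, Chandrasekaran, Goodman and Zuckerman \cite{CGZ26} recently reached polylogarithmic min-entropy. That is far stronger than both \eqref{eq:cgg} and our bound, but it takes a much longer argument that is specific to quadratics. For $d\ge3$ we know of no earlier improvement on \eqref{eq:cgg}.

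\subsection{Our results}

We prove the main theorem of \cite{CGG24} from scratch, in the following stronger form.

\begin{theorem}[Explicit extractor, informal version of Theorem~\ref{thm:main}]\label{thm:intro}
For all $1\le d\le\frac1{10}\log\log n$, there is a $\poly(n)$-time extractor for degree $d$ polynomial sources on $\F_2^n$ with min-entropy
\[
k\ \ge\ n-\frac{\log n}{(15\log\log n/d)^{d}}.
\]
It outputs $\lceil\log\log n\rceil$ bits with error $O(1/\log n)$.
\end{theorem}

The deficiency here is the square of the one in \eqref{eq:cgg}, with $C=15$. In place of the input reduction lemma we use a one-sided inequality whose proof takes a few lines. Write $\im Q$ for the image of a map $Q$.

\begin{lemma}[Input reduction, informal version of Lemma~\ref{lem:reduction}]\label{lem:intro}
If a degree $d$ polynomial source with min-entropy somewhat above $\ell$ lands in a set $W$ with probability $p$, then some degree $d$ map $Q$ on $\ell$ variables satisfies $|W\cap\im Q|\ge(1-o(1))\,p\,2^\ell$.
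\end{lemma}

The only other ingredient is a greedy coloring. The proof uses no seeded extractors, entropy conditioning, convex decompositions or $t$-wise independent families, and it does not search over candidate extractors.

We keep the outline of \cite{CGG24}: pass to a short prefix, restrict the inputs to a small affine subspace, and list all the small maps that remain. Our two tools are also known. Pairwise independence of the points of a random affine cube is a classical fact, which Zhong \cite{Zho26} recently applied to polynomial sources to prove sampling lower bounds. The greedy coloring is the method of conditional expectations with an exponential potential \cite{ES73,Spe77,Rag88}. Our contribution is the inequality of Lemma~\ref{lem:intro}, and the observation that it lets these two tools replace the rest of the original argument.

\paragraph{Organization}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelims} fixes notation. The full proof is in Section~\ref{sec:construction}, and Section~\ref{sec:open} lists some questions.

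\section{Overview of our techniques}\label{sec:overview}

We view an extractor as a coloring with $R=2^r$ colors. It is enough to show that no color has probability much above $1/R$, so only upper bounds are needed. (Multiplicative guarantees of this kind are studied in \cite{AASY16}.)

\subsection{Input reduction}

Compose the sampler with a random affine map on $\ell$ variables. The result is a degree $d$ map whose $2^\ell$ values are pairwise independent samples from the source. A point of probability $p\ll2^{-\ell}$ is rarely sampled twice, so it lies in the image with probability about $2^\ell p$. Summing over the points of $W$ gives Lemma~\ref{lem:intro}.

We never need the restricted map to have high min-entropy or to resemble the original source. Collisions can only shrink an image, and we only need to bound from above how many points of each color an image contains.

\subsection{Explicit construction}

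A source of small deficiency still has small deficiency when cut to its first $s$ bits. There are $2^{sD}$ degree $d$ maps from $\ell$ bits to $s$ bits, where $D=\binom{\ell}{\le d}$. We list their images and color $\F_2^s$ one point at a time, keeping the colors balanced in all of them. This takes time $2^{O(sD)}$, so $s$ can be about $(\log n)/D$. The search in \cite{CGG24} runs through $2^{\Theta(s^2D)}$ candidates, which is the source of the square root in \eqref{eq:cgg}.

\section{Preliminaries}\label{sec:prelims}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. The statistical distance between $\X$ and $\Y$ is
\[
\sum_z\max\{0,\ \Pr[\X=z]-\Pr[\Y=z]\}.
\]
Let $\binom{\ell}{\le d}=\sum_{i=0}^d\binom{\ell}{i}$, which is at most $(e\ell/d)^d$ for $1\le d\le\ell$. Since $y^2=y$ on $\F_2$, polynomials may be taken to be multilinear. Hence there are $2^{s\binom{\ell}{\le d}}$ degree $d$ maps $\F_2^\ell\to\F_2^s$.

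We also use the inequalities $\eps/(1+\eps)\le\ln(1+\eps)\le\eps$ for $\eps\ge0$, and two-term inclusion--exclusion:
\[
\Pr\Big[\bigcup_iE_i\Big]\ \ge\ \sum_i\Pr[E_i]-\sum_{i<j}\Pr[E_i\cap E_j].
\]

\section{Constructing extractors}\label{sec:construction}

\subsection{Input reduction}

We first bound the probability of any event in terms of the images of small maps.

\begin{seclemma}[Input reduction]\label{lem:reduction}
Let $\ell\ge1$ be an integer and $0<\eps\le1$. Let $\X$ be a degree $d$ polynomial source on $\F_2^s$ with min-entropy at least $\ell+\log(1/\eps)$. Then for every $W\subseteq\F_2^s$,
\[
\Pr[\X\in W]\ \le\ \frac{1+\eps}{2^\ell}\,\max_Q|W\cap\im Q|,
\]
where $Q$ ranges over the degree $d$ maps $\F_2^\ell\to\F_2^s$.
\end{seclemma}

\begin{proof}
Write $\X=P(\U_m)$ for a degree $d$ map $P$, and let $K=2^\ell$. Choose $u_0,\dots,u_\ell\in\F_2^m$ uniformly and independently, and define the random degree $d$ map
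\[
\Q(y)=P(u_0+y_1u_1+\dots+y_\ell u_\ell),\qquad y\in\F_2^\ell.
\]
If $y\ne y'$, the vectors $(1,y)$ and $(1,y')$ are linearly independent. The two corresponding arguments of $P$ are therefore independent and uniform, so $\Q(y)$ and $\Q(y')$ are independent copies of $\X$.

Fix $x\in\F_2^s$ and let $p=\Pr[\X=x]$, so that $Kp\le\eps$. Inclusion--exclusion over the $K$ events $\Q(y)=x$ gives
\[
\Pr[x\in\im\Q]\ \ge\ Kp-\binom K2p^2\ \ge\ Kp\Big(1-\frac\eps2\Big)\ \ge\ \frac{Kp}{1+\eps}.
\]
Summing over $x\in W$ yields $\E\,|W\cap\im\Q|\ge K\Pr[\X\in W]/(1+\eps)$, and the maximum is at least the expectation.
\end{proof}

\subsection{Greedy coloring}

Next we show how to balance the colors in many sets at once.

\begin{seclemma}[Greedy coloring]\label{lem:coloring}
Let $K$, $R$ and $1/\eps$ be positive integers. Let $S_1,\dots,S_M$ be subsets of a finite set $\Omega$, each of size at most $K$, and suppose $\ln(MR)\le\eps^2K/R$. Then in deterministic time $\poly(|\Omega|,M,K,R,1/\eps)$ one can color $\Omega$ with $R$ colors so that each $S_i$ has at most $(1+\eps)^2K/R$ points of each color.
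\end{seclemma}

\begin{proof}
Given a partial coloring, let $a_{i,c}$ be the number of points of $S_i$ with color $c$, and let $b_i$ be the number of uncolored points of $S_i$. Define
\begin{equation}\label{eq:potential}
\Phi=\sum_{i,c}(1+\eps)^{a_{i,c}}\,(1+\eps/R)^{b_i}.
\end{equation}
Color the points one at a time, always choosing a color that minimizes the new value of $\Phi$.

This never increases $\Phi$. Indeed, suppose the next point $x$ received a uniformly random color. A term with $x\notin S_i$ would not change. A term with $x\in S_i$ would be divided by $1+\eps/R$, and with probability $1/R$ also multiplied by $1+\eps$, so its expectation would equal its old value. Hence the best color does not increase $\Phi$.

Initially $\Phi\le MR\,(1+\eps/R)^K\le MR\,e^{\eps K/R}$. At the end, therefore, for all $i$ and $c$,
\[
a_{i,c}\cdot\frac{\eps}{1+\eps}\ \le\ a_{i,c}\ln(1+\eps)\ \le\ \ln\Phi\ \le\ \ln(MR)+\frac{\eps K}{R}\ \le\ \eps(1+\eps)\frac KR,
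\]
which is the required bound. The rule evaluates $\Phi$ a total of $R|\Omega|$ times. Each evaluation can be done exactly in polynomial time, because $(R/\eps)^K$ is a common denominator for all the terms.
\end{proof}

\subsection{Explicit construction}

The formal version of Theorem~\ref{thm:intro} is as follows.

\begin{sectheorem}\label{thm:main}
Let $n$ be sufficiently large, let $1\le d\le\frac1{10}\log\log n$, and let $r=\lceil\log\log n\rceil$. There is a $(7/\log n)$-extractor $\Ext:\F_2^n\to\F_2^r$ for degree $d$ polynomial sources with min-entropy at least
\[
n-\frac{\log n}{(15\log\log n/d)^d}.
\]
It is computable in time $\poly(n)$, where the polynomial does not depend on $d$.
\end{sectheorem}

The extractor is given by Algorithm~\ref{alg:ext}. We analyze it for general $r$ and $s$, and then choose their values.

\begin{algorithm}[ht]
\caption{The greedy extractor}\label{alg:ext}
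\KwIn{a string $x\in\F_2^n$ and parameters $d,r,s$}
List the images $S_1,\dots,S_M$ of all degree $d$ maps $\F_2^{5r}\to\F_2^s$, one per map\;
\For{each $w\in\F_2^s$ in lexicographic order}{
give $w$ the first color $f(w)\in\F_2^r$ that minimizes \eqref{eq:potential}, with $R=2^r$ and $\eps=2^{-r}$\;
}
\Return{$\Ext(x)=f(x_1,\dots,x_s)$}\;
\end{algorithm}

\begin{seclemma}\label{lem:general}
Let $d,r,s,n$ be positive integers with $6r\le s\le n$. Let $D=\binom{5r}{\le d}$, and suppose $sD+r\le4^r$. Then Algorithm~\ref{alg:ext} runs in time $\poly(n,2^{sD})$ and computes a $(7\cdot2^{-r})$-extractor for degree $d$ polynomial sources on $\F_2^n$ with min-entropy at least $n-s+6r$.
\end{seclemma}

\begin{proof}
Put $\ell=5r$, $K=2^\ell$, $R=2^r$ and $\eps=2^{-r}$. The list has $M=2^{sD}$ sets, each of size at most $K$, and
\[
\ln(MR)\le sD+r\le4^r=\eps^2K/R.
\]
By Lemma~\ref{lem:coloring}, each $S_i$ has at most $(1+\eps)^2K/R$ points of each color. The running time is as claimed, since $2^s$, $K$ and $R=1/\eps$ are all at most $M$.

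Let $\X$ be a source as in the statement, and let $\X'$ consist of its first $s$ bits. Then $\X'$ is also a degree $d$ polynomial source. Each of its values has $2^{n-s}$ extensions, and so has probability at most $2^{n-s}\cdot2^{-(n-s+6r)}=2^{-6r}$. Thus $\X'$ has min-entropy at least $6r=\ell+\log(1/\eps)$. For each $c\in\F_2^r$, Lemma~\ref{lem:reduction} with $W=f^{-1}(c)$ gives
\[
\Pr[\Ext(\X)=c]\ \le\ \frac{1+\eps}{K}\cdot\frac{(1+\eps)^2K}{R}\ \le\ \frac{1+7\eps}{R}.
\]
Summing the excess over the $R$ colors, the distance from $\U_r$ is at most $7\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L=\log n$, $\lambda=\log L$, $B=(15\lambda/d)^d$ and $D=\binom{5r}{\le d}$. For large $n$ we have $5er\le15\lambda$. The function $t\mapsto(15\lambda/t)^t$ is increasing on $(0,\lambda/10]$, so
\[
D\ \le\ (5er/d)^d\ \le\ B\ \le\ 150^{\lambda/10}\ \le\ L^{3/4}.
\]
In particular, $L/B\ge L^{1/4}\ge6r+1$ for large $n$. Take $s=\lfloor2L/D\rfloor$, the largest integer with $2^{sD}\le n^2$. Then
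\[
s\le2L\le n,\qquad sD+r\le2L+r\le L^2\le4^r,\qquad s-6r\ge\frac{2L}{B}-(6r+1)\ge\frac LB.
\]
So Lemma~\ref{lem:general} applies. It gives an extractor for min-entropy $n-L/B$, with error $7\cdot2^{-r}\le7/L$ and running time $\poly(n)$.
\end{proof}

Theorem~\ref{thm:main} contains the main theorem of \cite{CGG24}. Any degree $d=O(\log\log n/\log\log\log n)$ is at most $\frac1{10}\log\log n$ for large $n$. Since $L/B\ge1$, we have $L/B\ge\sqrt{L/B}$, and $\sqrt{L/B}$ is the deficiency in \eqref{eq:cgg} with $C=15$. Finally, the output has at least $\log\log n$ bits, and the error is at most $7\cdot2^{-\log\log n}$.

\section{Open problems}\label{sec:open}

The construction is simple, but it still lists all small maps and tabulates a coloring. This suggests two questions.

\begin{enumerate}
\item The table has $2^s$ entries, and $s$ exceeds the deficiency, so the method cannot go beyond deficiency $O(\log n)$ in polynomial time. Can cubic sources be handled at deficiency $n^{\Omega(1)}$, or at polylogarithmic min-entropy as quadratic sources are in \cite{CGZ26}?

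\item The maps in the list need more than $d$ variables, so the list has length at least $2^{2^d}$. Is there a construction that avoids the list and works for degree $\omega(\log\log n)$, even at deficiency $1$?
\end{enumerate}

\end{document}
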